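\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Flow of arbitrary star-shaped sets]{Mean curvature flow of arbitrary star-shaped sets}
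\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Smoczyk and Lin, the mean curvature flow of a smooth, closed, strictly star-shaped hypersurface has convex blowup limits. We prove the same for the level set flow of every compact star-shaped set in $\R^{n+1}$, in every dimension, without assuming smoothness or strictness. The flow becomes noncollapsed instantly. The noncollapsing constant is $te^{-C(n)R^2/t}$, where $R$ is the radius of a ball containing the initial set, and the order of the exponent is optimal. The proof rests on an interior $C^{1,1}$ estimate for continuous viscosity solutions of the arrival time equation. This estimate also removes the dimension restriction from White's structure theorem for nonsmooth mean convex sets in Euclidean space.
\end{abstract}

\maketitle

\section{Introduction}

Mean curvature flow deforms a hypersurface in the direction of steepest descent for area, and every closed hypersurface becomes singular in finite time. The singularities are best understood in the mean convex case. There, White \cite{Whi00,Whi03,Whi15} and Huisken--Sinestrari \cite{HS99} showed that blowup limits are convex and that tangent flows are round spheres or cylinders. These are the generic singularities of Colding--Minicozzi \cite{CM12}. Much is now known about flows that have no others \cite{CM15,CM16a,BL25,DHS26}, and a generic surface in $\R^3$ gives such a flow \cite{CCMS,BK23}. To know that a given flow is of this kind, however, one still needs a geometric hypothesis.

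Haslhofer--Kleiner \cite{HK17} derived the mean convex theory from a single condition: every boundary point admits interior and exterior tangent balls of radius $\alpha/H$. This noncollapsing condition is preserved by the flow \cite{SW09,And12}. For the closed flows in question it yields in particular that the arrival time function is $C^{1,1}$ \cite{CM16b}.

For star-shaped hypersurfaces the mean curvature may change sign, and its role is taken by Smoczyk's quantity $F=\ip{X}{\nu}+2tH$. Smoczyk \cite{Smo98} proved convexity of blowups in $\R^3$, and Huisken--Sinestrari remarked that their method extends to this setting in all dimensions. Andrews \cite{And12} observed that noncollapsing with radius $\alpha/F$ is preserved, and Lin \cite{Lin} developed the Haslhofer--Kleiner theory on this basis. All these results propagate an inequality from the initial time. They require a smooth initial hypersurface with $\ip{X}{\nu}>0$, and their constants depend on its curvature and on $\min\ip X\nu$.

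Less is known when there is no initial inequality to propagate. White's theory allows nonsmooth mean convex sets, but for these it gives convexity of blowups only when $n\le 6$, because minimizing cones have to be excluded; see \cite{Whi03} and the introduction of \cite{HK17}. The same restriction appears for expander mean convex flows in \cite{BCW24}. It was removed for smooth initial data in \cite{Whi15,HK17,HH18} by global arguments. One cannot simply wait for a rough set to become smooth, since singular times may accumulate at $t=0$ \cite{Miu16}. The local noncollapsing estimate of Brendle--Naff \cite{BN21} assumes $|A|\le\Lambda H$ and initial noncollapsing, and the local convexity estimates in \cite{Lan21,Che26} also assume curvature bounds.

In this paper we show that the flow creates noncollapsing by itself. Let $K_0\subset \bar B_R\subset\R^{n+1}$ be any compact set with $\lambda K_0\subset K_0$ for $0\le\lambda\le1$, and let $K_t$ be its level set flow. The origin may lie on $\partial K_0$, and $\partial K_0$ may have positive volume. Our main result (Theorem \ref{thm_main}) says that at every regular point of $\partial K_t$, $t>0$,
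\[
F\ge \sqrt t\,e^{-CR^2/t},
\]
and $K_t$ admits interior and exterior tangent balls of radius
\[
t\,e^{-CR^2/t}/F,
\]
where $C$ depends only on $n$. The curvature and convexity estimates hold with constants that depend on $K_0$ only through $R^2/t$. These bounds are new even for smooth initial data. At positive times all blowup limits are convex, all tangent flows at singular points are round spheres or cylinders, and the singular set has parabolic Hausdorff dimension at most $n-1$ (Theorem \ref{thm_structure}). The exponent $R^2/t$ cannot be improved (Proposition \ref{prop_sharp}).

In Section \ref{sec_prelim} we write the flow in terms of an arrival time function. In Section \ref{sec_main} we prove three interior estimates for smooth arrival time functions: a gradient estimate (Theorem \ref{thm_gradient}), a noncollapsing estimate (Theorem \ref{thm_noncoll}) and a curvature estimate (Theorem \ref{thm_curv}). In Section \ref{sec_weak} we deduce that every continuous viscosity solution of the arrival time equation is locally $C^{1,1}$ and has only noncollapsed singularities (Theorem \ref{thm_interior}). This purely local statement covers White's nonsmooth mean convex sets in $\R^{n+1}$ for all $n$, as well as their expander and shrinker mean convex analogues (Corollary \ref{cor_monotone}). We then prove the main theorem and treat unbounded star-shaped sets (Theorem \ref{thm_unbounded}).

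The main new point is the proof of the noncollapsing estimate. We use the two-point maximum principle of Andrews \cite{And12,ALM13}, with the gradient term found by Brendle \cite{Bre15} and used for localization in \cite{BN21}. That term vanishes when two sheets are parallel, which is why round balls can only preserve noncollapsing. We flatten the ball at the point opposite to the point of tangency. This produces a second good term, which reflects the fact that the two sheets move in opposite directions. The gradient estimate is modeled on that of Bombieri--De Giorgi--Miranda \cite{BDM69}. The pinching lemma combines a device of Ecker--Huisken \cite{EH91} with a Kato inequality as in \cite{SSY75}, and the curvature estimate follows the halfspace argument of \cite{HK17}. We do not use the results of \cite{Lin}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation and terminology}
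Throughout, $n\ge1$, and $c,C$ are positive constants that depend only on $n$ unless other arguments are shown. For a smooth domain, $\nu$ is the outward normal, $A$ the second fundamental form, $H=\Div\nu$, $\lambda_1$ the least principal curvature and $\mu$ the area measure of the boundary. We write $D$ for ambient derivatives, $\nabla,\Delta$ for intrinsic ones, and
\[
\M u=\tr\Big(\Big(I-\frac{Du\otimes Du}{|Du|^2}\Big)D^2u\Big).
\]

The \emph{level set flow} $\K=\{K_t\}_{t\ge0}$ of a closed set $K_0$ is the largest family of closed sets starting at $K_0$ that stays disjoint from any smooth compact mean curvature flow once it is disjoint from it. If $W$ is the viscosity solution of $W_t=\M W$ with Lipschitz initial data, then each family $\{W(\cdot,t)\le c\}$ is a level set flow; see \cite{ES91,CGG91,Ilm94,Gig06}. It follows from the definition that the level set flow commutes with decreasing intersections.

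A point $(p,t)$ with $p\in\partial K_t$ is \emph{regular} if nearby the $K_t$ are smooth domains whose boundaries move by mean curvature, and \emph{singular} otherwise. A \emph{limit flow} is a limit of parabolic rescalings, with factors tending to infinity, about a convergent sequence of boundary points. It is a \emph{tangent flow} if the base point is fixed. We put $P(p,t,r)=B(p,r)\times(t-r^2,t]$.

A domain $K$ \emph{admits balls of radius $r$} at $p\in\partial K$ if the two balls of radius $r$ tangent at $p$ lie in $K$ and in the complement of $\Int K$, respectively. A smooth mean convex flow in an open set is \emph{$\alpha$-Andrews} if, within that set, it admits balls of radius $\alpha/H$ everywhere. Restrictions, rescalings and Hausdorff limits of such flows are also called $\alpha$-Andrews.

\begin{theorem}[{Haslhofer--Kleiner \cite[Thms. 1.10, 1.12, 1.14, 1.15]{HK17}}]\label{thm_HK}
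An $\alpha$-Andrews flow in an open subset of $\R^N\times\R$ has the following properties.
\begin{enumerate}[\upshape(a)]
\item For each $\eps>0$ there is $\eta=\eta(N,\alpha,\eps)$ such that, if the flow is defined in $P(p,t,\eta r)$ and $H(p,t)\le r^{-1}$, then $\lambda_1(p,t)\ge-\eps r^{-1}$.
\item Limit flows are $\alpha$-Andrews, convex, and smooth until they become extinct. If the rescaling factors are the mean curvatures at the base points, a subsequence converges smoothly on compact subsets of $\R^N\times(-\infty,0]$.
\item Tangent flows are static halfspaces, or shrinking round balls or solid cylinders, and the convergence is smooth at negative times.
\item The singular set has parabolic Hausdorff dimension at most $N-2$.
\end{enumerate}
\end{theorem}

\begin{definition}
A singular point $(p,t)$ is \emph{noncollapsed} if, for some $\alpha>0$, the flow $\{K_t\times\R\}$ is $\alpha$-Andrews in a space-time neighborhood of $((p,0),t)$.
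\end{definition}

\subsection{Star-shapedness and the arrival time}
A nonempty closed set $K_0$ is \emph{star-shaped} if $\lambda K_0\subset K_0$ for $0\le\lambda\le1$. By scaling, the sets $t^{-1/2}K_t$ then decrease in $t$. It costs nothing to treat other symmetries at the same time. A \emph{similarity field} is a vector field
\[
V(x)=\kappa x+\Omega x+b,\qquad \kappa\in\R,\quad \Omega^T=-\Omega,\quad b\in\R^{n+1}.
\]
The \emph{arrival time equation} for $V$ is
\begin{equation}\label{eq_arrival}
\M u+\ip{V}{Du}=-1 .
\end{equation}
It is invariant under $u\mapsto r^{-2}u(x_0+rx)+\text{const}$, $V\mapsto rV(x_0+rx)$. Where $u$ is smooth and $Du\neq0$, put $\nu=-Du/|Du|$ and $G=1/|Du|$. Then \eqref{eq_arrival} says that
\[
G=H+\ip V\nu ,
\]
and the hypersurfaces $M_\tau=\{u=\tau,\ Du\ne0\}$ move with velocity $-G\nu$. Let $\Psi_\tau$ be the flow of $V$, and let $t(\tau)$ satisfy $t'=e^{2\kappa\tau}$. The \emph{associated flow}
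\[
K_{t(\tau)}=\Psi_\tau(\{u\ge\tau\})
\]
moves by mean curvature. The case $V=0$ is mean convex flow. In the star-shaped case we take $V=x/2$ and $t=e^\tau$, so that
\begin{equation}\label{eq_star}
K_t=\sqrt t\,\{u\ge\log t\},\qquad F=2\sqrt t\,G .
\end{equation}

Let $\partial_\tau$ be the derivative along $M_\tau$ with velocity $-H\nu-V$, and put $\square=\partial_\tau-\Delta$. Pulling back the usual evolution equations by $\Psi_\tau$ gives
\begin{equation}\label{eq_evol}
\begin{gathered}
\square X=-V,\qquad \square\nu=|A|^2\nu-\Omega\nu,\qquad \square H=(|A|^2+\kappa)H,\\
\square|A|^2=-2|\nabla A|^2+2|A|^4+2\kappa|A|^2 .
\end{gathered}
\end{equation}
Hence $\square\ip V\nu=(|A|^2-\kappa)\ip V\nu-2\kappa H$, and
\begin{equation}\label{eq_G}
\square G=(|A|^2-\kappa)G,\qquad \square\log G=|A|^2-\kappa+|\nabla\log G|^2 .
\end{equation}
The derivative along the normal motion is $\partial^\perp_\tau=\partial_\tau+\ip V\nabla$, and $\partial_\tau^\perp d\mu=-GH\,d\mu$.

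\begin{definition}
A \emph{smooth solution} is a $C^\infty$ solution of \eqref{eq_arrival} without critical points. A \emph{tame solution} is a continuous function $u$ with values in $(-\infty,\infty]$ such that, on $\{u<\infty\}$, we have $u\in C^{1,1}_{\rm loc}$, $1/|Du|\in L^1_{\rm loc}$, and $u$ is a smooth solution away from its critical points.
\end{definition}

The following is a form of White's one-sided minimization property.

\begin{lemma}\label{lem_area}
If $u$ is tame, $\tau\in\R$, and $\eta\ge0$ is Lipschitz with compact support in the domain of $u$, then
\[
\int_{M_\tau}\eta\,d\mu+\int_{\{u<\tau\}}\eta\, G\,dx\le\int_{\{u<\tau\}}\big(|D\eta|+|V|\eta\big)\,dx .
\]
\end{lemma}

\begin{proof}
Let $\zeta=\min\{1,(|Du|/\delta-1)_+\}$. Apply the divergence theorem to $\eta\zeta\nu$ on $\{u<\tau\}$, using $\Div\nu=G-\ip V\nu$. Since $u\in C^{1,1}_{\rm loc}$, the term containing $D\zeta$ is bounded by a constant times the integral of $\eta G$ over $\{u<\tau,\ |Du|\le2\delta\}$. This tends to zero as $\delta\to0$.
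\end{proof}

\section{Main estimates and consequences}\label{sec_main}

In this section $V$ is a similarity field with $|V|\le1$ and $|DV|\le1$ on $B_1$, where $|DV|$ is the operator norm. In particular $|\kappa|\le 1$. We fix a smooth convex function $\varphi_1$ that vanishes on $(-\infty,0]$ and satisfies $\varphi_1'\le1$ and $\varphi_1(s)\ge s-1$.

\subsection{Gradient estimate}
The first estimate bounds the speed from below, provided that the flow entered the ball a bounded time ago.

\begin{theorem}[Gradient estimate]\label{thm_gradient}
Let $u\ge0$ be a tame solution in $B_1$ with $u(0)<\infty$. Then $|Du(0)|\le e^{C(1+u(0))}$.
\end{theorem}

\begin{proof}
Put $\tau_0=u(0)$, $h=\log|Du|-u$ and $f=\varphi_1(h)$. The function $f$ vanishes near critical points, so all integrals below are over compact subsets of the smooth part. By \eqref{eq_G}, $\square h\le-|\nabla h|^2$, and therefore
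\[
(\partial_\tau^\perp-\Delta)f\le|\nabla f|-|\nabla f|^2 .
\]
Where $f>0$ we have $G\le e^{-h}$, so that $G\le1$, $|H|\le2$ and $fG\le1$. Lemma \ref{lem_area} gives $\mu(M_\tau\cap B_\rho)\le C\rho^n$ for $\rho\le3/4$. If $\eta\in C_c^\infty(B_{3/4})$ is a cutoff function equal to $1$ on $B_{1/2}$, then
\begin{multline*}
\frac d{d\tau}\int_{M_\tau}\eta^2f\le\int_{M_\tau}\Big(2\eta|D\eta||\nabla f|+\eta^2\big(|\nabla f|-|\nabla f|^2\big)\\
+fG\big(|D\eta^2|+|H|\eta^2\big)\Big)\le C .
\end{multline*}
Since $M_\tau$ is empty for $\tau<0$, we get $\int_{M_\tau\cap B_{1/2}}f\le C\tau_0$ for $\tau\le\tau_0$.

Now let $\eta\in C_c^\infty(B_{1/2})$ be a cutoff function equal to $1$ on $B_{1/4}$, and put $g=\eta^2f$. Then $(\partial_\tau^\perp-\Delta)g\le C\mathbf 1_{B_{1/2}}+Cf\mathbf 1_{B_{1/2}\setminus B_{1/4}}$. Let $\Phi=(4\pi(\tau_0-\tau))^{-n/2}e^{-|x|^2/4(\tau_0-\tau)}$. In Huisken's monotonicity formula \cite{Hui90}, the drift contributes the term $g\Phi\ip{V^\perp}{\vec H-D^\perp\log\Phi}$. Completing the square gives
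\[
\frac d{d\tau}\int_{M_\tau}g\Phi\le\int_{M_\tau}\Big((\partial_\tau^\perp-\Delta)g+\frac g4\Big)\Phi\le\frac14\int_{M_\tau}g\Phi+C(1+\tau_0).
\]
Here we used the area bounds and $\Phi\le C$ outside $B_{1/4}$. Integrating over $[\tau_0-1,\tau_0)$ yields $f(0)\le C(1+\tau_0)$.
\end{proof}

\subsection{Noncollapsing estimate}
Our second estimate derives noncollapsing from a lower bound for the speed alone.

\begin{theorem}[Noncollapsing estimate]\label{thm_noncoll}
Let $u$ be a smooth solution on $\bar B_1$ with $|Du|\le\Lambda$, where $\Lambda\ge1$. Then at every $x\in B_{1/2}$ the domain $\{u\ge u(x)\}$ admits balls of radius $c\Lambda^{-4}/G(x)$.
\end{theorem}

We begin with the infinitesimal version.

\begin{lemma}\label{lem_pinch}
Under the same hypotheses, $|A|\le C\Lambda G$ on $\bar B_{3/4}$.
\end{lemma}

\begin{proof}
There is $\theta=\theta(n)\in(0,1)$ such that, where $A\neq0$,
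\[
|\nabla A|^2-|\nabla|A||^2+|\nabla H|^2\ge\theta|\nabla A|^2 .
\]
Indeed, if the first two terms cancel then $\nabla A=v\otimes A$ for some vector $v$. If $v\ne0$, the Codazzi equations force $A$ to be a multiple of $v\otimes v$, and so $\nabla H\ne0$. The inequality follows by compactness and homogeneity. With \eqref{eq_evol} it gives
\[
\square\log|A|\le|A|^2+1+(1-\theta)|\nabla\log|A||^2+|\nabla H|^2/|A|^2 .
\]
The function $\hat G=G-\frac1{2\Lambda}\ge G/2$ satisfies, by \eqref{eq_G},
\[
\square\log\hat G\ge|A|^2+\frac{|A|^2}{2\Lambda G}-2+|\nabla\log\hat G|^2 .
\]
Let $\eta=1-|x|^2$, and suppose that the maximum of $\eta|A|/\hat G$ over $\bar B_1$ exceeds $k\Lambda$, where $k^2=4/\theta$. At a maximum point $|A|\ge k\Lambda \hat G\ge1$. Since $|\nabla H|\le|\nabla G|+|A|+1$, we get $|\nabla H|^2/|A|^2\le\frac\theta2|\nabla\log\hat G|^2+8$. Also $\nabla\log|A|=\nabla\log\hat G-\nabla\log\eta$, so
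\[
(1-\theta)|\nabla\log|A||^2\le(1-\tfrac\theta2)|\nabla\log\hat G|^2+C\eta^{-2}.
\]
Thus $0\le\square\log(\eta|A|/\hat G)\le-|A|^2/(2\Lambda G)+C\eta^{-2}$. Hence $\eta^2|A|^2\le C\Lambda G\le C\Lambda^2G^2$ at the maximum point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_noncoll}]
Let $s_0=s_0(n)\in(0,\frac1{100})$ be a small number, to be fixed below. For $w,\bn\in\R^{n+1}$ with $a:=\ip w\bn>0$, define
\[
s=\frac{|w|^2}{a^2}-1,\qquad \gamma(s)=1+s+\frac{s_0}3\Big(1-\frac s{s_0}\Big)_+^3,\qquad \Gamma(w,\bn)=a\gamma(s),
\]
and $g=\log\Gamma$. The function $\Gamma$ is $C^2$, homogeneous of degree one in $w$, and invariant under simultaneous rotations of $w$ and $\bn$. For $|\bn|=1$,
\[
|w|\le|w|^2/a\le\Gamma\le2|w|^2/a .
\]
Without the last term in $\gamma$, the sublevel sets of $\Gamma(\cdot,\bn)$ would be balls through the origin. That term makes $\gamma'(0)=0$, and so flattens them at the opposite pole.

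Fix a sign $\varsigma=\pm1$. Put $\bn=\varsigma\nu$, $\eta=\frac9{16}-|x|^2$ and $\eps=c_0\Lambda^{-4}$, with $c_0=c_0(n)$ small. For $x\in B_{3/4}$ and $y\in\bar B_1$ with $u(x)=u(y)$ and $\ip{x-y}{\bn(x)}>0$, let
\[
Z(x,y)=g(x-y,\bn(x))+\log G(x)-4\log\eta(x).
\]
We show that $Z\ge\log\eps$. Then the level set through $x$ misses the open balls of diameter $\eps\eta^4/(2G)$ tangent at $x$, and the theorem follows. Suppose that $\inf Z<\log\eps$, and write $w=x-y$.

\smallskip
\emph{Step 1: the infimum is attained.} Along a minimizing sequence we have $\Gamma G\le\eps\eta^4$, so $|w|\le\eps\Lambda\le1/8$. Taylor's formula for $u$ gives $\Gamma G\ge2/\max|D^2u|$, so $\eta$ stays away from zero. If $w\to0$ along a subsequence, Taylor's formula and Lemma \ref{lem_pinch} give $\limsup a/(G|w|^2)\le C\Lambda$. This contradicts $\Gamma G\le\eps$. Hence $|w|$ and $a\ge|w|^2/\Gamma$ stay away from zero, and the infimum is attained at interior points $x\ne y$ of some $M_\tau$. From now on $A$, $G$, $\eta$ and $\bn$ are evaluated at $x$, and
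\begin{equation}\label{eq_small}
\Gamma G\le\eps\eta^4,\qquad \Gamma\le\eps\Lambda\eta^4,\qquad \Gamma|A|\le 1 .
\end{equation}

By minimality and homogeneity, the open segment from $x$ to $y$ misses $M_\tau$. Thus $\varsigma(u-\tau)>0$ on it, and $\ip{\bn(y)}w\le0$. The gradient $g_w$ is normal to $M_\tau$ at $y$, and $\ip{g_w}w=1$. Therefore
\begin{equation}\label{eq_normal}
g_w=-|g_w|\,\bn(y).
\end{equation}

\smallskip
\emph{Step 2: the second variation.} Let $e_i$ and $e_i'$ be orthonormal tangent frames at $x$ and $y$, and let $|\delta|\le s_0$. Let $\cL$ be $\partial_\tau$, acting on both points, minus the sum over $i$ of the second derivatives along the pairs of geodesics with initial velocities $(e_i,(1+\delta)e_i')$. At the minimum, $\cL Z\le0$. The first derivatives of $w$ and $\bn$ along these geodesics are
\[
\xi_i=e_i-(1+\delta)e_i',\qquad m_i=\varsigma Ae_i .
\]
By \eqref{eq_evol}, $\cL w=-(\kappa+\Omega)w-\delta(2+\delta)H(y)\nu(y)$ and $\cL\bn=|A|^2\bn-\Omega\bn$. The terms with $\Omega$ cancel in $\cL g$ by rotation invariance. Using \eqref{eq_normal}, we obtain
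\begin{equation}\label{eq_Lg}
\cL g=-\kappa+\varsigma\delta(2+\delta)|g_w|H(y)+|A|^2\ip{g_\bn}\bn-\sum_iQ(\xi_i,m_i),
\end{equation}
where $Q(\xi,m)=\frac{d^2}{dr^2}\big|_{r=0}\,g(w+r\xi,\bn+rm)$. If $\xi=\beta w+\zeta$, then $g(w+r\xi,\cdot)=\log(1+r\beta)+g(w+\frac r{1+r\beta}\zeta,\cdot)$, and so
\begin{equation}\label{eq_Q}
Q(\xi,m)=-\beta^2-2\beta\ip{g_w}\zeta+Q(\zeta,m).
\end{equation}
Finally, \eqref{eq_G} gives
\begin{equation}\label{eq_LZ}
\cL Z\ge\cL g+|A|^2-C\eta^{-2}.
\end{equation}
We now choose $e_i'$ and $\delta$ so that $\cL Z>0$.

\smallskip
\emph{Step 3: the case $s\ge s_0$.} Here $g$ agrees to second order with $\log|w|^2-\log a$. By \eqref{eq_normal}, the reflection in $w^\perp$ maps $\bn$ to $\bn(y)$. Let $e_i'$ be the reflection of $e_i$, and let $\delta=0$. Then $\xi_i=\beta_iw$ with $\beta_i=2\ip{e_i}w/|w|^2$, and $\sum\beta_i^2=4s/\Gamma^2$. Moreover $\ip{g_\bn}\bn=-1$ and $\sum Q(0,m_i)=\sum\ip w{m_i}^2/a^2\le s|A|^2$. By \eqref{eq_small}--\eqref{eq_LZ},
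\[
\cL Z\ge s\big(4\Gamma^{-2}-|A|^2\big)-C\eta^{-2}\ge3s_0\Gamma^{-2}-C\eta^{-2}>0
\]
if $c_0$ is small in terms of $s_0$. This is a contradiction.

\smallskip
\emph{Step 4: the case $s<s_0$.} Until $s_0$ is fixed, constants do not depend on it. Put $z=\sqrt s$, $\sigma=s/s_0$ and $\chi=\log\gamma$, so that $g=\log a+\chi(s)$. Since $\gamma'=\sigma(2-\sigma)$ and $1\le\gamma\le2$,
\[
\sigma/2\le\chi'\le2\sigma,\qquad s|\chi''|\le6\sigma .
\]
Choose $e_1$ so that $w=a(\bn+ze_1)$. Then $ag_w=(1-z\psi)\bn+\psi e_1$, where $\psi=2z\chi'$. By \eqref{eq_normal},
\[
-\bn(y)=\cos\phi\,\bn+\sin\phi\,e_1,\qquad \tan\phi=\frac\psi{1-z\psi}.
\]
In particular $z\sigma/2\le\phi\le5z\sigma$, $\psi\le2\phi$ and $a|g_w|=1+O(\phi)$.

For $\zeta,m\perp\bn$, the first derivative of $s$ in the direction $(\zeta,m)$ is $O(z)(|\zeta|/a+|m|)$, and the second is $O(1)(|\zeta|/a+|m|)^2$. The second derivative of $\log a$ is $2\ip\zeta m/a-\ip wm^2/a^2$. Hence
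\begin{equation}\label{eq_Qtan}
Q(\zeta,m)\le\frac{2\ip\zeta m}a+C\sigma\Big(\frac{|\zeta|^2}{a^2}+|m|^2\Big).
\end{equation}
Take $e_1'=\cos\phi\,e_1-\sin\phi\,\bn$, $e_i'=e_i$ for $i\ge2$, and $\delta=\varsigma|\delta|$. Write $\xi_i=\beta_iw+\zeta_i$ with $\zeta_i\perp\bn$. For $i\ge2$ we have $\beta_i=0$ and $\zeta_i=-\delta e_i$, while
\begin{gather*}
\beta_1=(1+\delta)\,a^{-1}\sin\phi,\\
\zeta_1=\big(1-(1+\delta)(\cos\phi+z\sin\phi)\big)e_1=\big(-\delta+O(z\phi)\big)e_1 .
\end{gather*}
Consequently,
\begin{gather*}
\beta_1^2+2\beta_1\ip{g_w}{\zeta_1}=(1+O(s_0))\frac{\phi^2}{a^2},\qquad \sum_i|\zeta_i|^2\le C(\delta^2+s_0\phi^2),\\
-\sum_i\ip{\zeta_i}{m_i}=|\delta|H(x)+O(z\phi|A|).
\end{gather*}
Also $|\ip{g_\bn}\bn|\le C$. We now fix $s_0$ small. Then \eqref{eq_Lg}, \eqref{eq_Q} and \eqref{eq_Qtan} give
\[
\cL g\ge\frac{\phi^2}{2a^2}+\frac{|\delta|}a\Big(2H(x)+(2+\delta)a|g_w|H(y)\Big)-\frac{C\sigma\delta^2}{a^2}-C|A|^2-1 .
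\]

We have $H(x)=G-\ip V\nu(x)$ and $H(y)\ge-\ip V\nu(y)$. Since $|\nu(x)+\nu(y)|\le\phi$ and $|V(x)-V(y)|\le2a$, the expression in parentheses is at least $2G-C(\phi+a+|\delta|)$. Put $q=aG$. Then $q\le\eps\eta^4$, $a\le\Lambda q$, and $a|A|\le C\Lambda q$ by Lemma \ref{lem_pinch}. Using \eqref{eq_LZ} and $C|\delta|a\phi\le\frac14\phi^2+Ca^2$, we find
\[
a^2\cL Z\ge\frac{\phi^2}4+2|\delta|q-C\sigma\delta^2-C\Lambda q\delta^2-C\Lambda^2\eta^{-2}q^2 .
\]
Because $\phi^2\ge s_0\sigma^3/4$, Young's inequality gives $C\sigma\delta^2\le\frac14\phi^2+C_1|\delta|^3$ with $C_1=C_1(n)\ge1$. Choose $|\delta|=(q/C_1)^{1/2}$, which is at most $s_0$ if $c_0$ is small. Then
\[
a^2\cL Z\ge C_1^{-1/2}q^{3/2}-C\Lambda^2\eta^{-2}q^2 .
\]
Since $q^{1/2}\le c_0^{1/2}\Lambda^{-2}\eta^2$, this is positive for small $c_0$. This is again a contradiction.
\end{proof}

\subsection{Local curvature estimate}
The third estimate controls all derivatives in terms of the speed at one point.

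\begin{theorem}[Curvature estimate]\label{thm_curv}
Under the hypotheses of Theorem \ref{thm_noncoll}, for all $l\ge0$ we have
\[
|\nabla^lA|\le C_l(\Lambda)G^{l+1},\qquad|D^{l+2}u|\le C_l(\Lambda)G^l\qquad\text{in }B_{1/4}.
\]
In particular, $|D^2u|\le C_0(\Lambda)$ in $B_{1/4}$.
\end{theorem}

\begin{proof}
It suffices to find $\rho=\rho(\Lambda)\in(0,\frac1{4\Lambda})$ such that, for $x_0\in B_{1/4}$ and $r=\rho/G(x_0)$,
\begin{equation}\label{eq_curv}
|A|\le r^{-1}\quad\text{on }B(x_0,r)\cap\{u(x_0)-r^2\le u\le u(x_0)\}.
\end{equation}
Indeed, the interior estimates of \cite{EH91} for the associated flow then bound $\nabla^lA$ at $x_0$. After rescaling so that $G(x_0)=1$, they bound all space and time derivatives of $\nu$ and $G$ at $x_0$. This bounds the derivatives of $u$, because $Du=-\nu/G$ and $D=\nabla-G^{-1}\nu\,\partial_\tau^\perp$.

Suppose that \eqref{eq_curv} fails for $\rho=1/j$ and solutions $u_j$. Translate, rotate and rescale so that $x_0=0$, $r=1$, $u_j(0)=0$ and $\nu(0)=e_{n+1}$. Then $G(0)=1/j$, the domains exhaust $\R^{n+1}$, and $V_j\to0$ locally uniformly. By Theorem \ref{thm_noncoll}, on any compact set the superlevel sets eventually admit balls of radius $\alpha/G$, with $\alpha=c\Lambda^{-4}$.

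\begin{claim}\label{cl_half}
Each compact subset of $\{x_{n+1}<0\}$ lies in $\{u_j>0\}$ for large $j$, and $u_j\to-\infty$ locally uniformly in $\{x_{n+1}>0\}$.
\end{claim}

\begin{proof}
The first assertion follows from the interior ball of radius $\alpha j$ at the origin. For the second, fix $\tau<0$ and $\varrho>1+4n|\tau|$. For $0\le d\le1$ let $B^d$ be the closed ball of radius $\varrho$ centered at $q_d=(d-\varrho)e_{n+1}$. For large $j$ we have $B^0\subset\{u_j\ge0\}$. Whenever $B^d\subset\{u_j\ge\tau\}$, the maximum principle for \eqref{eq_arrival} gives
\[
u_j\ge\tau+\frac{\varrho^2-|x-q_d|^2}{4n}\quad\text{on }B^d .
\]
Evaluating at the origin, we get $d\le4n|\tau|/\varrho<1$. So, as $d$ increases, $B^d$ first touches $\{u_j=\tau\}$ for some $d\le4n|\tau|/\varrho$, at a point $y_j$. There $H\le n/\varrho$, and hence $G\le2n/\varrho$ for large $j$.

By the first assertion, the height of $y_j$ lies between $-o(1)$ and $4n|\tau|/\varrho$. Hence its horizontal part satisfies $|y_j'|^2\le8n|\tau|+o(1)$, and the normal at $y_j$ is $e_{n+1}+O(1/\varrho)$. On the exterior ball at $y_j$, whose radius is at least $\alpha\varrho/2n$, we have $u_j\le\tau$. This ball contains any given compact subset of $\{x_{n+1}>0\}$ if first $\varrho$ and then $j$ is large.
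\end{proof}

Thus, uniformly for $\tau$ in compact subsets of $(-\infty,0]$, the level sets converge locally to the plane $\{x_{n+1}=0\}$. Apply Lemma \ref{lem_area} with $\eta=\eta_0(x')\min\{1,(2-|x_{n+1}|/\delta)_+\}$, where $0\le\eta_0\in C_c^1(\R^n)$. By Claim \ref{cl_half},
\[
\limsup_{j\to\infty}\int_{M_\tau}\eta\,d\mu\le\int_{\{x_{n+1}>0\}}|D\eta|\le\int_{\R^n}\eta_0+2\delta\int_{\R^n}|D\eta_0| ,
\]
with the same uniformity. Since $\delta$ is arbitrary, the limit has multiplicity at most one. So the localized Gaussian density ratios of the associated flows, at any fixed scale, are at most $1+o(1)$. By White's local regularity theorem \cite{Whi05}, the flows converge smoothly to the static plane on compact subsets of $\R^{n+1}\times(-\infty,0]$. Hence \eqref{eq_curv} holds for large $j$, a contradiction.
\end{proof}

\section{Estimates for weak solutions}\label{sec_weak}

\subsection{Elliptic regularization and consequences}
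As in \cite{ES91}, a continuous function $u$ is a \emph{viscosity solution} of \eqref{eq_arrival} if the following holds. Whenever a smooth $\phi$ touches $u$ from above at a point, we have there
\[
\tr\big((I-e\otimes e)D^2\phi\big)+\ip V{D\phi}\ge-1
\]
for some $e$ with $|e|\le1$, where $e=D\phi/|D\phi|$ if $D\phi\ne0$. For touching from below the inequality is reversed. Such a function has no local minima, so $\partial\{u\ge\tau\}=\{u=\tau\}$.

We approximate $u$ by smooth solutions in one more dimension. The translating graphs of \cite{ES91} have to be modified, because vertical translation is not a symmetry of the rescaled flow when $\kappa\ne0$.

\begin{lemma}\label{lem_approx}
Suppose that $|V|+|DV|\le\frac12$ on $B_1$, and let $u\in C(\bar B_1)$ be a viscosity solution in $B_1$. Then there are smooth solutions $U_j$ on $B_1\times(-1,1)\subset\R^{n+2}$, for the similarity field $\hat V(x,z)=(V(x),\kappa z)$, such that $U_j(x,z)\to u(x)$ uniformly.
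\end{lemma}

\begin{proof}
Let $\Theta(s)=\int_0^se^{-\kappa r}dr$, so that $\Theta'=1-\kappa\Theta$. Given $\phi\in C^\infty(\bar B_1)$ and $\eps>0$, consider the Dirichlet problem
\begin{equation}\label{eq_reg}
Lv:=a^{ij}v_{ij}+\ip V{Dv}-\kappa v=-1,\qquad v=\Theta(\phi)\text{ on }\partial B_1,
\end{equation}
where $a^{ij}=\delta_{ij}-v_iv_j/(\eps^2+|Dv|^2)$. Given a solution, regard $L$ as a linear operator. Since $a^{ii}\ge n$,
\[
L(2-|x|^2)\le-1,\qquad L(1-|x|^2)\le-1,\qquad L(1+|x|^2)\ge1 .
\]
By the first inequality, $L$ satisfies the maximum principle. By the second, $|v-\Theta(\phi)|\le C(\phi)(1-|x|^2)$. Since $L(1-\kappa v)=0$, the third gives $1-\kappa v\ge\frac12\min e^{-\kappa\phi}$. Differentiate \eqref{eq_reg} and use $\ip{DV\,Dv}{Dv}=\kappa|Dv|^2$. This shows that $|Dv|^2$ is a subsolution of an elliptic equation with no term of order zero. So $|Dv|$ attains its maximum on $\partial B_1$, and $|Dv|\le C(\phi)$ independently of $\eps$. The same $C^1$ bounds hold when the lower order terms and the data in \eqref{eq_reg} are multiplied by a factor in $[0,1]$. Hence a smooth solution $v^\eps$ exists \cite[Thm. 13.8]{GT}.

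The function $\hat v=v^\eps(x)+\eps z$ has no critical points and satisfies $\M\hat v+\ip{\hat V}{D\hat v}=-(1-\kappa\hat v)$. Therefore, for small $\eps$, $U=\Theta^{-1}(\hat v)$ is a smooth solution on $B_1\times(-1,1)$. Along a sequence $\eps\to0$ these functions converge uniformly to a function $u^\phi(x)$. Passing to the limit in \eqref{eq_reg} shows that $u^\phi$ is a viscosity solution of \eqref{eq_arrival}, with boundary values $\phi$.

It remains to show that $|u-u^\phi|\le\max_{\partial B_1}|u-\phi|$, since we can then let $\phi\to u$ uniformly. Let $u_1,u_2$ be these two solutions in either order, and let $0<\theta<1$. Suppose that $\theta u_1-u_2$ does not attain its maximum on $\partial B_1$. For large $k$, the function $\theta u_1(x)-u_2(y)-k|x-y|^4$ has a maximum at interior points, and $k|x-y|^4\to0$. If $x=y$, the viscosity inequality for $u_2$ reads $0\le-1$. So $p=4k|x-y|^2(x-y)\ne0$, and \cite[Thm. 3.2]{CIL} provides matrices $X\le Y$ with
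\[
\tr_{p^\perp}X+\ip{V(x)}p\ge-\theta,\qquad\tr_{p^\perp}Y+\ip{V(y)}p\le-1 .
\]
Then $1-\theta\le\ip{V(x)-V(y)}p\to0$, which is absurd. Now let $\theta\to1$.
\end{proof}

\begin{theorem}[Interior regularity]\label{thm_interior}
Every continuous viscosity solution $u$ of \eqref{eq_arrival} in an open subset of $\R^{n+1}$ is tame, and in particular locally $C^{1,1}$. Its critical points correspond exactly to the singular points of the associated flow. These are all noncollapsed, and no tangent flow at such a point is a static halfspace.

If the open set contains $\bar B_1$ and $|V|+|DV|\le\frac12$ there, then the following estimates hold.
\begin{enumerate}[\upshape(i)]
\item In $B_{1/2}$, $|Du|\le e^{C(1+\osc_{B_1}u)}$ and $|D^2u|\le C(\osc_{B_1}u)$ almost everywhere.
\item Suppose that $|Du|\le\Lambda$ in $B_1$, where $\Lambda\ge1$, and that $Du(0)\ne0$. Then at the origin $\{u\ge u(0)\}$ admits balls of radius $c\Lambda^{-4}/G$, and $|\nabla^lA|\le C_l(\Lambda)G^{l+1}$. For each $\eps>0$ there is $G_0(\eps,\Lambda)$ such that $\lambda_1\ge-\eps H$ at the origin if $G(0)\ge G_0$.
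\end{enumerate}
\end{theorem}

\begin{proof}
All statements are local, so after rescaling we may use the functions $U_j$ of Lemma \ref{lem_approx}. Apply Theorems \ref{thm_gradient} and \ref{thm_curv}, in $\R^{n+2}$, on small balls. They bound $DU_j$ and $D^2U_j$ on compact sets, as in (i). Hence $U_j\to u$ in $C^1_{\rm loc}$, and (i) holds. By the higher order bounds in Theorem \ref{thm_curv}, the convergence is smooth near points where $Du\ne0$. Lemma \ref{lem_area}, with $\tau>\sup U_j$, bounds $1/|DU_j|$ in $L^1_{\rm loc}$. By Fatou's lemma, $u$ is tame.

If $|Du|\le\Lambda$ in $B_1$, then $|DU_j|\le2\Lambda$ on the closed ball of radius $1/2$ for large $j$. Theorems \ref{thm_noncoll} and \ref{thm_curv} now give the first two assertions of (ii) in the limit. They also give $|D^2U_j|\le C(\Lambda)$ on the ball of radius $1/8$. So there is $r=r(\Lambda)>0$ such that, if $|Du(0)|\le r$, then $|DU_j|\le1$ on the ball of radius $r$ for large $j$. On that ball $G\ge1$, and hence $H\ge G/2$. Thus the flows associated with the $U_j$ are smooth and $\alpha$-Andrews, with $\alpha=c\Lambda^{-4}$, in a space-time neighborhood whose size depends only on $\Lambda$. Since $U_j\to u$ uniformly, they converge in the Hausdorff sense to $\{K_t\times\R\}$, and so do their complements. Hence $\{K_t\times\R\}$ is $\alpha$-Andrews there, and Theorem \ref{thm_HK}(a) gives the last assertion of (ii).

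Points with $Du\ne0$ are regular. If $Du(0)=0$, then $|u(x)-u(0)|\le C(\Lambda)|x|^2$ near the origin. So the base point is interior to the negative time slices of every tangent flow, and none of these is a static halfspace. The point is therefore singular. It is noncollapsed by the previous paragraph.
\end{proof}

The regularity $C^{1,1}$ is optimal, since the arrival time need not be $C^2$ even for smooth mean convex initial data \cite{CM18}.

\begin{corollary}\label{cor_monotone}
Let $K_0\subset\R^{n+1}$ be compact, let $V$ be a similarity field, and let $t(\tau)=\int_0^\tau e^{2\kappa s}ds$. Suppose that $K_{t(\tau)}\subset\Psi_\tau(\Int K_0)$ for all small $\tau>0$. Then all singular points at the times $t(\tau)$, $\tau>0$, are noncollapsed.
\end{corollary}

For $V=0$ the hypothesis is White's notion of a mean convex set. For smooth $K_0$ it holds if $H+\ip V\nu>0$.

\begin{proof}
Solve the level set equation with the signed distance function of $K_0$, negative in $\Int K_0$, as initial data, and pull the solution back by $\Psi_\tau$. This gives a solution $W(x,\tau)$ of the autonomous equation $W_\tau=\M W+\ip V{DW}$. For small $h>0$, compactness gives $\eps>0$ with $\{W(\cdot,h)\le0\}\subset\{W(\cdot,0)\le-\eps\}$. By comparison, $W(x,\tau+h)\le0$ implies $W(x,\tau)<0$. So there is a continuous function $u:\Int K_0\to(0,\infty]$ such that $W(x,\tau)$ has the same sign as $\tau-u(x)$.

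The indicator functions of $\{W\le0\}$ and $\{W<0\}$ are a subsolution and a supersolution, respectively \cite[Ch. 5]{Gig06}. If $\phi$ touches $u$ from above, then $1+\phi-\tau$ touches the first from above. If $\phi$ touches $u$ from below, then $\phi-\tau$ touches the second from below. Hence $u$ is a viscosity solution of \eqref{eq_arrival} where it is finite, and Theorem \ref{thm_interior} applies.
\end{proof}

\subsection{Universal estimates for star-shaped sets}
From now on $V=x/2$. The arrival time of a general star-shaped set is not continuous a priori, so we approximate it.

\begin{lemma}\label{lem_star}
Let $K_0$ be a closed star-shaped set. There is a decreasing sequence of tame solutions $u_j$ on $\R^{n+1}$, which are viscosity solutions where finite, whose limit $u$ satisfies $K_t=\sqrt t\,\{u\ge\log t\}$ for $t>0$. If $K_0\subset\bar B_R$ and $j\ge1/R$, then
\begin{equation}\label{eq_upper}
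u_j\le\log\frac{R^2}{|x|^2+2n}.
\end{equation}
\end{lemma}

\begin{proof}
The gauge $\|y\|=\inf\{\lambda>0:y\in\lambda K_0\}$ is lower semicontinuous, and $K_0=\{\|\cdot\|\le1\}$. The functions $\inf_y(\|y\|+j|x-y|)$ are Lipschitz, nonnegative and homogeneous of degree one, and they increase to $\|x\|$. Let $W_j$ solve $W_t=\M W$ with these initial data. By uniqueness, $W_j(x,t)=\sqrt t\,W_j(x/\sqrt t,1)$. Hence $u_j=-2\log W_j(\cdot,1)$ is a viscosity solution of \eqref{eq_arrival} where it is finite, and it is tame by Theorem \ref{thm_interior}. The level set flows $\{W_j(\cdot,t)\le1\}=\sqrt t\,\{u_j\ge\log t\}$ decrease to $K_t$. Finally, if $K_0\subset\bar B_R$ and $j\ge1/R$, then $W_j(x,0)\ge|x|/R$, and comparison gives $W_j\ge R^{-1}\sqrt{|x|^2+2nt}$.
\end{proof}

Theorem \ref{thm_gradient} needs a lower bound for $u$, which is not available if $0\in\partial K_0$. For bounded sets we replace it by a global estimate.

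\begin{proposition}\label{prop_global}
A tame solution $u$ on $\R^{n+1}$ that obeys the bound \eqref{eq_upper} satisfies $\log|Du|\le CR^2e^{-u}$.
\end{proposition}

\begin{proof}
Subtracting a constant from $u$ and changing $R$ accordingly, it suffices to consider a point with $u=0$. Then $R^2\ge2n$, and $M_\tau\subset B_{5R}$ for $\tau\in[-3,0]$. We only consider such $\tau$. Put
\[
h=\log|Du|-\tfrac12(u+3),\qquad d\omega=e^{|x|^2/4}d\mu .
\]
Then $\square h\le-|\nabla h|^2$ and $\partial^\perp_\tau d\omega=-G^2d\omega$, and $G<1$ where $h>0$. The operator $\Delta+\frac12\ip x\nabla$ is symmetric with respect to $\omega$. Let $f=\varphi(h)$, where $\varphi$ is smooth, nondecreasing and zero on $(-\infty,0]$. Then $f$ has compact support in $M_\tau$, and
\begin{equation}\label{eq_energy}
\frac d{d\tau}\int_{M_\tau}f\,d\omega\le-\int_{M_\tau}(\varphi''+\varphi')|\nabla h|^2d\omega .
\end{equation}
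On the support of $f$,
\[
e^{-|x|^2/4}\Div_{M_\tau}\big(e^{|x|^2/4}x^T\big)=n+\tfrac12|x|^2-G\ip x\nu\ge\tfrac16(1+|x|^2).
\]
Multiplying by $f^2$ and integrating by parts gives the Poincar\'e inequality
\begin{equation}\label{eq_poincare}
\int_{M_\tau}(1+|x|^2)f^2d\omega\le144\int_{M_\tau}|\nabla f|^2d\omega .
\end{equation}
By Lemma \ref{lem_area}, $\omega(M_\tau\cap B_\rho)\le Ce^{\rho^2/2}$. Choose an integer $j_0=j_0(n)\ge1$ such that $\omega(M_\tau\cap B_{\sqrt j})\le e^j/20$ for all $j\ge j_0$, and let $J=j_0+\lceil25R^2\rceil\le CR^2$. For $j_0<j\le J$ define
\[
b_j=11520\sqrt{J/j},\qquad k_{j-1}=k_j+2b_j,\qquad\tau_{j-1}=\tau_j+\frac{5760}{jb_j},
\]
starting from $k_J=0$ and $\tau_J=-3$. Since $\sum_{j\le J}j^{-1/2}\le2\sqrt J$, we have $k_{j_0}\le CR^2$ and $\tau_{j_0}\le-2$.

\begin{claim}
For $j_0\le j\le J$ and $\tau\in[\tau_j,0]$, we have $\omega(M_\tau\cap\{h>k_j\})\le e^j$.
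\end{claim}

\begin{proof}
This is clear for $j=J$. Assume it for some $j>j_0$. Let $\varphi_0$ be the convolution of $(1-e^{-s})_+$ with a mollifier supported in $[0,1]$. Then $0\le\varphi_0\le1$, $0\le\varphi_0'\le1$, $\varphi_0''\ge-\varphi_0'$ and $\varphi_0(2)\ge\frac12$. The function $\varphi(s)=\varphi_0((s-k_j)/b_j)$ satisfies $\varphi''+\varphi'\ge\frac12b_j(\varphi')^2$. Put $f=\varphi(h)$ and $y(\tau)=e^{-j}\int f\,d\omega$. Split this integral at $|x|=\sqrt j$. The Cauchy--Schwarz inequality and the induction hypothesis give
\[
\Big(y-\frac1{20}\Big)_+^2\le\frac{e^{-j}}j\int|x|^2f^2d\omega\qquad\text{on }[\tau_j,0].
\]
By \eqref{eq_energy} and \eqref{eq_poincare}, $y'\le-\frac{jb_j}{288}(y-\frac1{20})_+^2$. Hence $y\le\frac1{10}$ for $\tau\ge\tau_{j-1}$. Since $f\ge\frac12$ on $\{h>k_{j-1}\}$, that set has measure at most $e^j/5\le e^{j-1}$.
\end{proof}

Finally let $f=\varphi_1(h-k_{j_0})$ and $y=\int f\,d\omega$. By \eqref{eq_energy}, \eqref{eq_poincare} and the claim, $y'\le-e^{-j_0}y^2/144$ on $[-2,0]$. So $y(-1)\le C$. Since $\square f\le0$, the function $f$ is a subsolution of the heat equation along the associated flow. Huisken's monotonicity formula between the times $t=1/e$ and $t=1$ gives $f\le C\int_{M_{-1}}f\,d\mu\le C$ on $M_0$. Thus $h\le k_{j_0}+C\le CR^2$ on $M_0$.
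\end{proof}

\begin{theorem}[Main theorem]\label{thm_main}
Let $K_0\subset\bar B_R\subset\R^{n+1}$ be any compact star-shaped set, and let $K_t$ be its level set flow. Then every singular point with $t>0$ is noncollapsed. At every regular point with $t>0$, the quantity $F=\ip X\nu+2tH$ has the following properties, where $C=C(n)$.
\begin{enumerate}[\upshape(i)]
\item $F\ge\sqrt t\,e^{-CR^2/t}$.
\item $K_t$ admits balls of radius $te^{-CR^2/t}/F$.
\item $|\nabla^lA|\le C_l\,(F/t)^{l+1}$ for all $l\ge0$, where $C_l=C_l(n,R^2/t)$.
\item For each $\eps>0$ there is $H_0=H_0(n,\eps,R^2/t)$ such that $\lambda_1\ge-\eps H$ if $H\ge H_0/\sqrt t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u_j\downarrow u$ be as in Lemma \ref{lem_star}. With $C_2$ the constant of Proposition \ref{prop_global}, put $\Xi(s)=\int_{-\infty}^s\exp(-C_2R^2e^{-r})\,dr$. This is a homeomorphism from $[-\infty,\infty)$ to $[0,\infty)$. The functions $\Xi(u_j)$, $j\ge1/R$, are $1$-Lipschitz, and hence so is $\Xi(u)$. Therefore $u$ is continuous with values in $[-\infty,\infty)$. On the open set $\{u>-\infty\}$ the convergence is locally uniform, so $u$ is a viscosity solution there. Every $p\in\partial K_t$ satisfies $u(p/\sqrt t)=\log t$. Thus Theorem \ref{thm_interior} shows that the singular points are noncollapsed, and
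\[
|Du|\le\exp(C_2R^2e^{-u}).
\]
By \eqref{eq_star}, this is (i).

For the remaining estimates, rescale so that $t=1$. Let $p\in\partial K_1$ be regular, so that $u(p)=0$, $|p|\le R$ and $R^2\ge2n$. Let $r=e^{-C_3R^2}$ with $C_3=C_3(n)$ large. Since $\Xi(u)$ is $1$-Lipschitz, $u\ge-1$ on $\bar B(p,r)$, and so $|Du|\le e^{3C_2R^2}$ there. After rescaling this ball to $\bar B_1$, the hypotheses of Theorem \ref{thm_interior}(ii) hold with $\Lambda=e^{(3C_2+C_3)R^2}$. Since $F=2G$ and $G\ge H-R/2$ at $p$, we obtain (ii)--(iv).
\end{proof}

The exponent in (i) and (ii) is optimal up to the value of $C$.

\begin{proposition}\label{prop_sharp}
For the half ball $K_0=\bar B_R\cap\{x_{n+1}\le0\}$ there are regular points $(p_i,t_i)$, with $t_i\to0$, at which $F\le8nR\,e^{-R^2/(32nt_i)}$. In particular, if $K_{t_i}$ admits balls of radius $\alpha/F$ at $p_i$, then $\alpha\le8nR^2e^{-R^2/(32nt_i)}$.
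\end{proposition}

\begin{proof}
For small $t>0$ the sets $K_t\subset K_0$ are smooth and convex, and they converge to $K_0$ as $t\to0$ \cite{ES91,ES92}. Over the disk $|x'|\le R/2$, the upper part of $\partial K_t$ is the graph of $-f$, where $f$ is convex, $0\le f\le R$ and $f(\cdot,0)=0$. By convexity, $f_t=\sum(\delta_{ij}-f_if_j/(1+|Df|^2))f_{ij}\le\sum f_{ii}$. The maximum principle gives, for every $\beta>0$,
\[
f\le2R\,e^{\beta^2t-\beta R/(2\sqrt n)}\sum_{i=1}^n\cosh(\beta x_i).
\]
Optimizing in $\beta$ yields $f(0,t)\le2nRe^{-R^2/(16nt)}$. At some $t'\in[t/2,t]$ we have $f_t(0,t')\le2f(0,t)/t$. On the axis, by symmetry, $\nu=e_{n+1}$ and $F=-f+2t'f_t\le4f(0,t)$. This proves the first assertion. The second follows because an interior ball has radius at most $R$.
\end{proof}

\subsection{Size and structure of the singular set}
We now collect the consequences for singularities.

\begin{theorem}[Blowups and partial regularity]\label{thm_structure}
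Let $\K$ be the level set flow of a compact star-shaped set in $\R^{n+1}$, and let $\mathcal S$ be its set of singular points with $t>0$.
\begin{enumerate}[\upshape(i)]
\item Every limit flow at a point of $\mathcal S$ is convex, noncollapsed, and smooth until it becomes extinct. If regular points $(p_j,t_j)$ converge to a point of $\mathcal S$, then $H(p_j,t_j)\to\infty$, and a subsequence of the rescalings by $H(p_j,t_j)$ converges smoothly on compact subsets of $\R^{n+1}\times(-\infty,0]$.
\item Every tangent flow at a point of $\mathcal S$ is a shrinking round sphere or cylinder of multiplicity one.
\item $\mathcal S$ has parabolic Hausdorff dimension at most $n-1$.
\end{enumerate}
The same holds for the flows in Corollary \ref{cor_monotone}, at the times considered there.
\end{theorem}

\begin{proof}
Near each point of $\mathcal S$, Theorem \ref{thm_HK} applies to $\{K_t\times\R\}$ with $N=n+2$. Its limit flows are the products of those of $\K$ with $\R$. Also $G=1/|Du|$, and with it $H$, tends to infinity at a critical point of $u$. This gives (i). It also gives (ii), since halfspaces are excluded by Theorem \ref{thm_interior}. Locally, the product of $\mathcal S$ with an interval has dimension at most $n$. Taking the product with an interval raises Hausdorff dimension by at least one, which proves (iii).
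\end{proof}

For unbounded sets some condition is necessary. The solid Simons cone in $\R^8$ is star-shaped and does not move, and its vertex is not a cylindrical singularity. The next theorem shows that such behavior is confined to boundary points that have moved self-similarly since time zero.

\begin{theorem}[Unbounded sets]\label{thm_unbounded}
Let $K_0\subset\R^{n+1}$ be any closed star-shaped set, and let $p\in\partial K_t$ with $t>0$. Then one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $(p,t)$ is regular and $F(p,t)>0$;
\item $(p,t)$ is a noncollapsed singular point;
\item $\lambda p\in\partial K_{\lambda^2t}$ for all $0<\lambda\le1$.
\end{enumerate}
If $0\in\Int K_0$, then {\upshape(c)} does not occur and Theorem \ref{thm_structure} holds for $\K$.
\end{theorem}

\begin{proof}
Let $u_j\downarrow u$ be as in Lemma \ref{lem_star}, and let $x_0=p/\sqrt t$. We have $\lambda p\in K_{\lambda^2t}$ for all $\lambda\in(0,1]$. If (c) fails, then $x_0$ is interior to some superlevel set of $u$. So $u_j\ge u\ge-m$ on a ball $B(x_0,2r)$, for some $m$ and some small $r$. Theorem \ref{thm_gradient} gives $|Du_j|\le r\exp(C(1+(u_j+m)/r^2))$ on $B(x_0,r)\cap\{u_j<\infty\}$. Hence the functions $\exp(-Cu_j/r^2)$ are uniformly Lipschitz on $B(x_0,r)$. It follows that $u$ is continuous there, that $u(x_0)=\log t$, and that $u_j\to u$ uniformly near $x_0$. So $u$ is a viscosity solution near $x_0$, and Theorem \ref{thm_interior} gives (a) or (b). If $0\in\Int K_0$, comparison with a sphere shows that $\lambda p\in\Int K_{\lambda^2t}$ for small $\lambda$.
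\end{proof}

\begin{remark}
All our statements concern the boundary of the flow of the set $K_0$. We do not claim that the level set flow of $\partial K_0$ is nonfattening, and we say nothing about the points in case (c). For smooth initial data, Theorem \ref{thm_structure} can be combined with \cite{CM15,CM16a}, as in \cite{Lin}, to obtain uniqueness of tangent flows and finite $(n-1)$-dimensional measure of $\mathcal S$. We have not carried these two refinements over to nonsmooth data.
\end{remark}

\end{document}
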